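\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf\Delta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{A Short Construction of Wave Operators for the\\
Noncommutative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the scattering theorem of Durhuus and Gayral
for the nonlinear Schr\"odinger equation with Moyal product, and of the decay
estimate on which it rests. The decay follows from Plancherel's theorem and
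the Cauchy--Schwarz inequality, without special functions. In the interaction
picture the equation then becomes an ordinary differential equation on the
space of scattering states, with a Lipschitz constant that is integrable in
time. The argument needs weaker weights than the original one and also covers
large scattering data.
\end{abstract}

\section{Introduction}

The first question in scattering theory for a nonlinear field equation is
whether a given free solution is the asymptote of exactly one interacting
solution, that is, whether the wave operators exist. Accounts of the classical
theory are given in \cite{Reed,Strauss}. Durhuus and Gayral \cite{DG} took up
this question for the nonlinear Schr\"odinger equation in $2d$ space
dimensions with the pointwise product replaced by the Moyal product, and they
constructed wave operators for small data. Their proof expresses the matrix
elements of the free propagator through Jacobi polynomials, bounds these by an
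inequality of Erd\'elyi, Magnus and Nevai \cite{EMN}, and then verifies the
hypotheses of an abstract scattering theorem of Reed \cite{Reed}. The aim of
this note is a direct proof that needs none of these three steps.

We recall the setting. The Weyl map $W$ assigns to a function $h$ on
$\R^{2d}$ the operator on $L^2(\R^d)$ with kernel
\begin{equation}\label{weyl}
(2\pi)^{-d}\int_{\R^d}h\Big(\frac{x+y}2,\xi\Big)e^{i(x-y)\cdot\xi}\,d\xi .
\end{equation}
It is a multiple of a unitary map from $L^2(\R^{2d})$ onto the space $\cH$ of
Hilbert--Schmidt operators. Schwartz functions correspond to Schwartz kernels,
and the Moyal product corresponds to the operator product. With the
deformation parameter absorbed into the real polynomial $F$, the equation
becomes
\[
i\partial_t\phi-\bD\phi=N(\phi),\qquad N(\phi):=\phi F(\phi^*\phi).
\]
Here $\bD=W(-\nabla^2)W^{-1}$ is self-adjoint on $\cH$. The operators with
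Schwartz kernel form a core, on which
\begin{equation}\label{lap}
\bD=2\sum_{k=1}^d\ad a_k^*\,\ad a_k,\qquad
a_k=\frac1{\sqrt2}(x_k+\partial_k).
\end{equation}
We write $E(t)=e^{-it\bD}$ for the free evolution, and $\|\cdot\|_1$,
$\|\cdot\|_2$, $\|\cdot\|_\op$ for the trace, Hilbert--Schmidt and operator
norms.

Let $|n\rangle$, $n\in\mathbb N_0^d$, be the harmonic oscillator basis and put
$\phi_{mn}=\langle m|\phi|n\rangle$ and $b_{mn}=1+|m-n|$. For $\alpha\ge0$ the
norms of \cite{DG} are
\[
\|\phi\|_{1,\alpha}=\sum_{m,n}b_{mn}^{\alpha}|\phi_{mn}|,\qquad
\|\phi\|_{2,\alpha}^2=\sum_{m,n}b_{mn}^{2\alpha}|\phi_{mn}|^2,\qquad
\|\phi\|_a=\|\widetilde\phi\|_\op ,
\]
where $\widetilde\phi$ is the matrix with entries $|\phi_{mn}|$. The first two
define the spaces $\cL_{1,\alpha}$ and $\cH_\alpha$. All three are invariant
under $\phi\mapsto\phi^*$, and
\begin{equation}\label{order}
\|\phi\|_\op\le\|\phi\|_a\le\|\phi\|_2\le\|\phi\|_{2,\alpha}.
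\end{equation}
The results of \cite{DG} are stated in terms of
$\bD_\alpha=U_\alpha^{-1}\bD U_\alpha$, where
$(U_\alpha\phi)_{mn}=b_{mn}^\alpha\phi_{mn}$. Since $e^{-it\bD_\alpha}$ is the
restriction of $E(t)$ to $\cH_\alpha$ (Lemma~\ref{bands} below), we use $E(t)$
throughout. The free evolution decays as follows.

\begin{theorem}\label{decay}
Let $\kappa(t)=\min\{1,|2t|^{-d}\}$. Then
\[
\|E(t)\phi\|_a\le\kappa(t)\|\phi\|_{1,0},\qquad \phi\in\cL_{1,0},\quad t\in\R .
\]
\end{theorem}

This contains \cite[Theorem~2]{DG}, where the bound is
$c_\beta(1+|t|)^{-d/2}\|\phi\|_{1,\beta}$ with $\beta>d$. The better exponent
is not new. The matrix elements of $E(t)$ factorize into those for $d=1$, and
decay of order $|t|^{-1}$ for these was obtained by Kostenko and Teschl
\cite{KT} in the rotationally symmetric case and by Koornwinder, Kostenko and
Teschl \cite{KKT} in general. Both papers compute the matrix elements in terms
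of Jacobi polynomials and identify them with matrix coefficients of
$\mathrm{SU}(2)$. In Section~\ref{secdecay} we compute no matrix element. We
use only that $E(t)$ is convolution with a function of modulus
$|4\pi t|^{-d}$ and that it commutes with rotations.

To state the main result, set
\[
w(t)=\max\{1,|t|\}^{d/2},\qquad
\tn\phi=\|\phi\|_{2,\alpha}+\sup_{t\in\R}w(t)\|E(t)\phi\|_a ,
\]
and let $\Sigma_\alpha=\{\phi\in\cH_\alpha:\tn\phi<\infty\}$. This is the
scattering space of \cite{DG}: the weight there is $|t|^{d/2}$, which by
\eqref{order} changes the norm by at most a factor $2$. The equations with
data at $t=\pm\infty$ are
\begin{equation}\label{final}
\phi(t)=E(t)\phi_\pm-i\int_{\pm\infty}^tE(t-s)N(\phi(s))\,ds ,
\end{equation}
where we only require the integral to exist as an improper integral in $\cH$.

\begin{theorem}\label{main}
Let $\alpha>d/2$. Suppose that $F(0)=0$, and also that $F'(0)=0$ if $d\le2$.
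For every $\phi_\pm\in\Sigma_\alpha$, equation \eqref{final} has exactly one
continuous solution $\phi^\pm:\R\to\cH$. This solution takes values in
$\Sigma_\alpha$ and is continuous in $\cH_\alpha$. Moreover,
$E(-t)\phi^\pm(t)$ is continuous in the norm $\tn\cdot$, and
\begin{equation}\label{limit}
\|\phi^\pm(t)-E(t)\phi_\pm\|_{2,\alpha}\le
\tn{E(-t)\phi^\pm(t)-\phi_\pm}\to0\qquad\text{as }t\to\pm\infty .
\end{equation}
\end{theorem}

The wave operators $\Omega_\pm\phi_\pm=\phi^\pm(0)$ are therefore defined on
all of $\Sigma_\alpha$. Theorem~\ref{main} contains \cite[Theorem~3]{DG},
which has the same hypothesis on $F$, requires $\alpha>2d$ and small data, and
asserts convergence in $\tn\cdot$ only when $F'(0)=0$.

\begin{remark}
The statement in \cite{DG} speaks of continuous maps $\R\to\Sigma_\alpha$
without naming the topology. It has to be that of $\cH_\alpha$. Indeed,
Remark~\ref{topology} shows that $\phi^\pm$ is continuous in $\tn\cdot$
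exactly when the free solution $E(t)\phi_\pm$ is, and that this fails for some
arbitrarily small data.
\end{remark}

The general plan, a contraction argument at infinite time based on decay and
product estimates, is classical \cite{Reed,Strauss} and is also that of
\cite{DG}. Here it reduces to one Lipschitz estimate in one norm, proved in
Section~\ref{secexist}. Section~\ref{secunique} shows that uniqueness holds
even when no decay is assumed of the solution. In Section~\ref{secdiag} a
change of the weight $w$ gives the result of \cite{DG} on diagonal data. The
results of \cite{DG} on strong solutions and solitary waves are independent of
the scattering theory and are not revisited.

\section{Norm estimates for products}

From now on $C$ denotes a constant that may change from line to line. The
first inequality below and its proof are taken from \cite{DG}. The second
replaces a weighted estimate that is obtained there by way of the trace norm.

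\begin{lemma}\label{products}
For $\alpha>d/2$, $r\ge2$ and $\phi_1,\dots,\phi_r\in\cH_\alpha$,
\begin{align}
\|\phi_1\cdots\phi_r\|_{2,\alpha}&\le
C\sum_{i=1}^r\|\phi_i\|_{2,\alpha}\prod_{j\ne i}\|\phi_j\|_a,\label{prod2}\\
\|\phi_1\cdots\phi_r\|_{1,0}&\le
C\|\phi_1\|_{2,\alpha}\|\phi_r\|_{2,\alpha}\prod_{1<j<r}\|\phi_j\|_a .
\label{prod1}
\end{align}
\end{lemma}

\begin{proof}
Replacing each $\phi_i$ by $\widetilde\phi_i$, we may assume that all entries
are nonnegative. The triangle inequality gives
$b_{m_0m_r}^\alpha\le r^\alpha\sum_ib_{m_{i-1}m_i}^\alpha$, so that, entry by
entry,
\[
U_\alpha(\phi_1\cdots\phi_r)\le
r^\alpha\sum_i\phi_1\cdots(U_\alpha\phi_i)\cdots\phi_r .
\]
Taking the Hilbert--Schmidt norm of $U_\alpha\phi_i$ and the operator norm of
the other factors, we get \eqref{prod2}.

The left side of \eqref{prod1} equals
$\langle x,\phi_2\cdots\phi_{r-1}y\rangle$, where $x_n=\sum_m(\phi_1)_{mn}$
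and $y_m=\sum_n(\phi_r)_{mn}$. Since
$\sum_{j\in\mathbb Z^d}(1+|j|)^{-2\alpha}<\infty$, the Cauchy--Schwarz
inequality gives $x_n^2\le C\sum_mb_{mn}^{2\alpha}(\phi_1)_{mn}^2$. Hence
$\|x\|_{\ell^2}\le C\|\phi_1\|_{2,\alpha}$, and in the same way
$\|y\|_{\ell^2}\le C\|\phi_r\|_{2,\alpha}$.
\end{proof}

\section{Time decay of the free evolution}\label{secdecay}

We begin with the consequences of rotation invariance, which were noted in
\cite{DG}. For $j\in\mathbb Z^d$ let $\cD_j\subset\cH$ be the closed span of
the operators $|m\rangle\langle n|$ with $m-n=j$.

\begin{lemma}\label{bands}
Each $\cD_j$ is invariant under $E(t)$. The restriction of $E(t)$ to
$\cH_\alpha$ is the strongly continuous unitary group $e^{-it\bD_\alpha}$.
\end{lemma}

\begin{proof}
Conjugation by $e^{isa_k^*a_k}$ preserves Schwartz kernels and multiplies
$a_k$ and $a_k^*$ by opposite phases. By \eqref{lap} it commutes with $\bD$,
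and hence with $E(t)$. It acts on $\cD_j$ as the scalar $e^{isj_k}$, so the
$\cD_j$ are the joint eigenspaces of these conjugations and are invariant
under $E(t)$. As $U_\alpha$ is a scalar on each $\cD_j$, we have
$U_\alpha^{-1}E(t)U_\alpha=E(t)$ on $\cH_\alpha$.
\end{proof}

The next lemma is an instance of Werner's Young inequality for the convolution
of a function with an operator \cite{Werner}. We include the short proof.

\begin{lemma}\label{dispersive}
If $\phi$ is of trace class, then $\|E(t)\phi\|_\op\le\kappa(t)\|\phi\|_1$.
\end{lemma}

\begin{proof}
Clearly $\|E(t)\phi\|_\op\le\|\phi\|_2\le\|\phi\|_1$. For the other bound it
is enough, by the singular value decomposition and density, to take
$\phi=|f\rangle\langle g|$ with Schwartz unit vectors $f,g$.

For $z=(q,\xi)\in\R^{2d}$ put $(T_zf)(x)=e^{i\xi\cdot x}f(x-q)$. By
\eqref{weyl} we have $W(h(\cdot-z))=T_zW(h)T_z^*$. Apply the formula
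\[
e^{it\nabla^2}h=(4\pi it)^{-d}\int_{\R^{2d}}e^{i|z|^2/4t}\,h(\cdot-z)\,dz
\]
to $h=W^{-1}\phi$, and take the scalar product with
$W^{-1}(|f'\rangle\langle g'|)$, where $f',g'$ are also Schwartz unit vectors.
By Fubini's theorem,
\begin{equation}\label{conv}
\langle f',(E(t)\phi)g'\rangle=(4\pi it)^{-d}\int_{\R^{2d}}
e^{i|z|^2/4t}\,\langle f',T_zf\rangle\langle T_zg,g'\rangle\,dz .
\end{equation}
Plancherel's theorem in the variable $\xi$ gives Moyal's identity
\cite{Moyal},
\[
\int|\langle f',T_zf\rangle|^2\,dz
=(2\pi)^d\iint|f'(x)|^2|f(x-q)|^2\,dx\,dq=(2\pi)^d ,
\]
and likewise for $g,g'$. By the Cauchy--Schwarz inequality, \eqref{conv} has
modulus at most $|4\pi t|^{-d}(2\pi)^d=|2t|^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
A matrix in $\cD_j$ has at most one nonzero entry in each row and column, so
$\|\cdot\|_a=\|\cdot\|_\op$ on $\cD_j$. Lemmas~\ref{bands} and
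\ref{dispersive} therefore give
$\|E(t)(|m\rangle\langle n|)\|_a\le\kappa(t)$. Multiply by $|\phi_{mn}|$ and
sum over $m$ and $n$.
\end{proof}

\section{Construction of the wave operators}\label{secexist}

We treat $t\to+\infty$, the other case being identical. We may assume that
$F\ne0$. Let $p\ge1$ be the order of vanishing of $F$ at $0$. The hypothesis
on $F$ says exactly that $(2p-1)d/2>1$. Thus the even continuous function
$w\ge1$ satisfies
\begin{equation}\label{weight}
w(t+s)\le C\big(w(t)+w(s)\big),\qquad w\kappa\le C,\qquad
\int_\R w(t)^{1-2p}\,dt<\infty ,
\end{equation}
and the proof of Theorem~\ref{main} uses nothing else about it.

The norm $\tn\cdot$ dominates $\|\cdot\|_{2,\alpha}$ and is a supremum of
continuous norms on $\cH_\alpha$. Hence $\Sigma_\alpha$ is complete, and
$\tn{\int f}\le\int\tn f$ for Bochner integrals in $\cH_\alpha$. By
\eqref{weight} we also have $\tn{E(t)u}\le Cw(t)\tn u$, so $E(t)$ preserves
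$\Sigma_\alpha$.

In terms of $u(t)=E(-t)\phi(t)$, equation \eqref{final} reads
\begin{equation}\label{ode}
u(t)=\phi_+-\int_t^\infty V(s,u(s))\,ds,\qquad V(s,u):=-iE(-s)N(E(s)u).
\end{equation}
Multiplication is bounded on $\cH$ and, by \eqref{prod2}, on $\cH_\alpha$. On
either space, therefore, $V$ is jointly continuous, and it is Lipschitz in $u$
on bounded sets, uniformly in $s$. On $\Sigma_\alpha$ its Lipschitz constant is
integrable in time.

\begin{lemma}\label{lipschitz}
There is a polynomial $L$ with $L(0)=0$ such that, whenever $\tn u,\tn v\le R$,
\[
\tn{V(s,u)-V(s,v)}\le L(R)\,w(s)^{1-2p}\,\tn{u-v}.
\]
\end{lemma}

\begin{proof}
Let $\psi\in\cH_\alpha\cap\cL_{1,0}$. By \eqref{weight},
\[
w(t)\|E(t-s)\psi\|_a\le Cw(s)\|E(t-s)\psi\|_a+Cw(t-s)\|E(t-s)\psi\|_a .
\]
We estimate the first term by \eqref{order} and the second by
Theorem~\ref{decay}, and obtain
\begin{equation}\label{shift}
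\tn{E(-s)\psi}\le C\big(w(s)\|\psi\|_{2,\alpha}+\|\psi\|_{1,0}\big).
\end{equation}
Now take $\psi=\phi_1\cdots\phi_r$, where $\phi_i$ is $E(s)u_i$ or its adjoint
and $u_i\in\Sigma_\alpha$. Then $\|\phi_i\|_{2,\alpha}\le\tn{u_i}$ and
$\|\phi_i\|_a\le\tn{u_i}/w(s)$. By Lemma~\ref{products}, each of the two terms
on the right of \eqref{shift} is at most
\[
Cw(s)^{2-r}\prod_{i=1}^r\tn{u_i}.
\]
Finally, $N(E(s)u)-N(E(s)v)$ telescopes into a fixed linear combination of
such products, with $r\ge2p+1$, with one $u_i$ equal to $u-v$, and with each
of the others equal to $u$ or $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: existence]
Put $R=2\tn{\phi_+}$ and choose $T\in[-\infty,\infty)$ with
\[
L(R)\int_T^\infty w(s)^{1-2p}\,ds\le\frac12 .
\]
Consider the continuous functions $u:(T,\infty)\to\Sigma_\alpha$ with
$\sup_t\tn{u(t)}\le R$, in the supremum metric. Since $V(s,0)=0$,
Lemma~\ref{lipschitz} shows that the right side of \eqref{ode} maps this
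complete space into itself and contracts distances by the factor $1/2$. Its
unique fixed point satisfies
\[
\tn{u(t)-\phi_+}\le RL(R)\int_t^\infty w(s)^{1-2p}\,ds ,
\]
which gives \eqref{limit} for $\phi^+(t)=E(t)u(t)$. For small data, the case
considered in \cite{DG}, we can take $T=-\infty$ and the construction is
complete.

For large data we continue $u$ backwards as a solution of the ordinary
differential equation $u'=V(t,u)$ in $\cH_\alpha$. As in the global existence
results for $\cH$ in \cite{DG,McD}, we use the conservation law
\[
\frac d{dt}\|u\|_2^2
=2\operatorname{Im}\Tr\big(\phi^*\phi F(\phi^*\phi)\big)=0,\qquad \phi=E(t)u .
\]
By \eqref{order} it bounds $\|\phi(t)\|_a$. So \eqref{prod2} gives
$\|u'\|_{2,\alpha}\le C\|u\|_{2,\alpha}$ with $C$ independent of $t$, and by
Gronwall's inequality $u$ extends to all of $\R$. By \eqref{shift},
Lemma~\ref{products} and \eqref{order}, $\tn{V(t,u(t))}$ is at most $w(t)$
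times a polynomial in $\|u(t)\|_{2,\alpha}$, and is thus bounded on compact
intervals. Hence $u$ is a continuous function from $\R$ to $\Sigma_\alpha$,
and $\phi^+(t)=E(t)u(t)$ has all the stated properties.
\end{proof}

\begin{remark}
Solutions of $u'=V(t,u)$ are determined by $u(0)$, so $\Omega_\pm$ are
injective. For small data the integral of $\tn{V(s,u(s))}$ over all of $\R$ is
finite. Then $u$ has limits in $\Sigma_\alpha$ at both ends, which defines the
scattering operator.
\end{remark}

\section{Uniqueness and continuity}\label{secunique}

The contraction argument already gives uniqueness among the solutions for
which $\tn{u(t)}$ stays bounded as $t\to\infty$. To dispense with that
condition we use a Strichartz estimate, derived from Lemma~\ref{dispersive} by
the usual duality argument \cite{GV}. Strichartz estimates on noncommutative
Euclidean spaces were studied earlier by Zhao \cite{Zhao}. For an interval $I$
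write
\[
\|\phi\|_I=\Big(\int_I\|\phi(t)\|_\op^{2p}\,dt\Big)^{1/2p}.
\]

\begin{lemma}\label{strichartz}
For $\psi\in\cH$ we have $\|E(\cdot)\psi\|_\R\le C\|\psi\|_2$.
\end{lemma}

\begin{proof}
Condition \eqref{weight} excludes $p=d=1$, so $\kappa\in L^p(\R)$. Let $q$ be
the exponent conjugate to $2p$, and let $g$ be a step function with values in
the trace class and $\int\|g(t)\|_1^q\,dt\le1$. By Lemma~\ref{dispersive} and
Young's inequality,
\[
\Big\|\int E(-t)g(t)\,dt\Big\|_2^2
\le\iint\kappa(t-s)\|g(t)\|_1\|g(s)\|_1\,dt\,ds\le\|\kappa\|_{L^p}.
\]
Hence $|\int\Tr(g(t)^*E(t)\psi)\,dt|\le C\|\psi\|_2$. Now take the supremum
over $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: uniqueness]
Let $\phi:\R\to\cH$ be any continuous solution and $u(t)=E(-t)\phi(t)$. By
\eqref{ode}, $u(t)\to\phi_+$ in $\cH$. In particular $\|\phi(t)\|_2$ is
bounded for $t\ge0$, and so
$\|u'(t)\|_2=\|N(\phi(t))\|_2\le C\|\phi(t)\|_\op^{2p}$ there.

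We claim that $\|\phi\|_{[0,\infty)}<\infty$. Otherwise, for all $\eta,T>0$
there is an $S>T$ with $\|\phi\|_{[T,S]}=\eta$. Apply Minkowski's inequality
and Lemma~\ref{strichartz} on $[T,S]$ to
\[
\phi(t)=E(t)\phi_++E(t)\big(u(T)-\phi_+\big)+\int_T^tE(t)u'(s)\,ds .
\]
This gives
\[
\eta\le\|E(\cdot)\phi_+\|_{[T,\infty)}+C\|u(T)-\phi_+\|_2+C\eta^{2p},
\]
with $C$ independent of $\eta$ and $T$. Letting $T\to\infty$ we get
$\eta\le C\eta^{2p}$, which is false for small $\eta$.

If $\phi$ and $\psi$ are two solutions, the function
$\rho(t)=\|\phi(t)-\psi(t)\|_2$ is bounded for $t\ge0$ and satisfies
\[
\rho(t)\le C\int_t^\infty
\big(\|\phi(s)\|_\op+\|\psi(s)\|_\op\big)^{2p}\rho(s)\,ds .
\]
By the claim, $\sup_{t\ge T}\rho\le\frac12\sup_{t\ge T}\rho$ for large $T$. So
$\phi=\psi$ on $[T,\infty)$, and then on $\R$ by uniqueness for $u'=V(t,u)$ in
$\cH$.
\end{proof}

\begin{remark}\label{topology}
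We return to the question of continuity in $\tn\cdot$, which plays no part in
the proof. If $\psi\in\cH_\alpha\cap\cL_{1,0}$, then
$w(t)\|E(t)\psi\|_a\to0$ as $|t|\to\infty$ by Theorem~\ref{decay}, and so
$t\mapsto E(t)\psi$ is continuous in $\tn\cdot$. This applies to
$\psi=N(\phi^+(s))$. By Lemma~\ref{lipschitz} and dominated convergence in
\eqref{final}, the difference $\phi^+(t)-E(t)\phi_+$ is always continuous in
$\tn\cdot$.

The free solution need not be. Let $P_j=|n\rangle\langle n|$ with
$n=(j,0,\dots,0)$. From \eqref{lap} one finds
$\lambda_j:=\Tr(P_j\bD P_j)=4j+2d$ and $\|\bD P_j\|_2\le2\lambda_j$. For
$h_j=1/(4\lambda_j)$, the bound $|e^{-ix}-1+ix|\le x^2/2$ gives
\[
\|(E(h_j)-1)P_j\|_a\ge\big|\Tr\big(P_j(E(h_j)-1)P_j\big)\big|
\ge h_j\lambda_j-2h_j^2\lambda_j^2=\tfrac18 .
\]
Put $\phi_+=\sum_{j\ge1}w(2^j)^{-1}E(-2^j)P_j$. By Theorem~\ref{decay},
$w(t)\|E(t)\phi_+\|_a\le C\sum_jw(t-2^j)^{-1}$. This is bounded, because
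$|t-2^j|\ge2^{j-2}$ for all but at most one $j$. Hence
$\phi_+\in\Sigma_\alpha$. Evaluating the supremum at $t=2^j$ and applying
Theorem~\ref{decay} to the other summands, we get
$\tn{(E(h_j)-1)\phi_+}\ge\frac18-O(2^{-jd/2})$, although $h_j\to0$. Every
nonzero multiple of $\phi_+$ therefore has a discontinuous free evolution.
\end{remark}

\section{Diagonal data and other decay rates}\label{secdiag}

Theorem~\ref{main} holds, with the same proof, for any $p\ge1$ and any even
continuous weight $w\ge1$ that satisfy \eqref{weight}. Two further choices are
of interest.

First let $w(t)=|t|^d(1+\log|t|)^{-d}$ for $|t|\ge1$ and $w(t)=1$ otherwise.
This weight is nondecreasing in $|t|$ and satisfies $w(2t)\le2^dw(t)$, so
\eqref{weight} holds unless $p=d=1$. The closed subspace $\cD_0$ of diagonal
operators is invariant under $E(t)$ and $N$, so diagonal data give diagonal
solutions. On $\cD_0$ we have $\|\cdot\|_{2,\alpha}=\|\cdot\|_2$ and
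$\|\cdot\|_a=\|\cdot\|_\op$, and the diagonal part of the scattering space is
the space $\Sigma_{\rm diag}$ of \cite{DG}. We thus recover the wave operators
for arbitrary data in $\Sigma_{\rm diag}$, which is \cite[Theorem~4]{DG}.

Second, let $w(t)=\max\{1,|t|\}^d$. Again \eqref{weight} holds unless $p=d=1$,
and by Theorem~\ref{decay} the scattering space still contains
$\cH_\alpha\cap\cL_{1,0}$. On this smaller space the wave operators exist for
$d=2$ even when $F$ has a linear term. The case $p=d=1$ is not covered by the
method.

\begin{thebibliography}{99}
\small\itemsep=0pt

\bibitem{DG}
Durhuus B., Gayral V.,
The scattering problem for a noncommutative nonlinear Schr\"odinger equation,
\emph{SIGMA} \textbf{6} (2010), 046, 17~pages, arXiv:0903.1493.

\bibitem{EMN}
Erd\'elyi T., Magnus A.P., Nevai P.,
Generalized Jacobi weights, Christoffel functions, and Jacobi polynomials,
\emph{SIAM J. Math. Anal.} \textbf{25} (1994), 602--614.

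\bibitem{GV}
Ginibre J., Velo G.,
Smoothing properties and retarded estimates for some dispersive evolution
equations, \emph{Comm. Math. Phys.} \textbf{144} (1992), 163--188.

\bibitem{KKT}
Koornwinder T., Kostenko A., Teschl G.,
Jacobi polynomials, Bernstein-type inequalities and dispersion estimates for
the discrete Laguerre operator, \emph{Adv. Math.} \textbf{333} (2018),
796--821, arXiv:1602.08626.

\bibitem{KT}
Kostenko A., Teschl G.,
Dispersion estimates for the discrete Laguerre operator,
\emph{Lett. Math. Phys.} \textbf{106} (2016), 545--555, arXiv:1510.07019.

\bibitem{McD}
McDonald E.,
Nonlinear partial differential equations on noncommutative Euclidean spaces,
arXiv:2301.08306.

\bibitem{Moyal}
Moyal J.E.,
Quantum mechanics as a statistical theory,
\emph{Proc. Cambridge Philos. Soc.} \textbf{45} (1949), 99--124.

\bibitem{Reed}
Reed M.,
Abstract non-linear wave equations,
\emph{Lecture Notes in Mathematics}, Vol.~507, Springer-Verlag, Berlin, 1976.

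\bibitem{Strauss}
Strauss W.A.,
Nonlinear wave equations,
\emph{CBMS Regional Conference Series in Mathematics}, Vol.~73,
Amer. Math. Soc., Providence, RI, 1989.

\bibitem{Werner}
Werner R.,
Quantum harmonic analysis on phase space,
\emph{J. Math. Phys.} \textbf{25} (1984), 1404--1411.

\bibitem{Zhao}
Zhao M.,
Smoothing estimates for non commutative spaces,
Ph.D. Thesis, University of Illinois at Urbana-Champaign, 2018.

\end{thebibliography}
\end{document}
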